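\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\newtheorem{rem}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\he}{\mathbb H}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\hel}{\mathfrak h}
\newcommand{\s}{\mathcal S}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\HE}{\mathcal H_{\mathrm{Eu}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\uno}{\mathbf 1}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\ind}{ind}
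\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}
\title{Stokes' Theorem for topological submanifolds of Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Stokes' Theorem for Rumin's complex on oriented topological submanifolds with boundary of Heisenberg groups, in every dimension. The submanifold and its boundary are only required to have locally finite measure and locally integrable multiplicity. Neither differentiability nor rectifiability is assumed. The condition on the multiplicity is automatic in $\he^1$ and for submanifolds that are intrinsic Lipschitz around almost every point, but not in general.
\end{abstract}

\maketitle

\section{Introduction}

The two sides of the classical formula $\int_Md\omega=\int_{\pp M}\omega$ are integrals, whereas the relation between an oriented manifold and its boundary is topological. Our purpose is to show that, in the sub-Riemannian Heisenberg group $\he^n$, the formula needs only this topological relation and the finiteness of the measures that appear in it.

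The forms adapted to $\he^n$ are those of Rumin's complex~\cite{Rumin}. Its differential $d_c$ is induced by the exterior derivative, except in degree $n$, where it is a second order operator $D$. The usual domains of integration are the $C^1_\he$-regular submanifolds of~\cite{FSSC07}. Those of dimension $m\le n$ are horizontal $C^1$ submanifolds. Those of dimension $m\ge n+1$ are regular level sets of $C^1_\he$ maps and have Hausdorff dimension $m+1$. After work of Franchi, Tchou and Tesi~\cite{FTT} in $\he^1$, Di Marco, Julia, Nicolussi Golo and Vittone~\cite{DJNV} proved that $\int_Sd_c\omega=\int_{\pp S}\omega$ for an oriented $S$ under three regularity assumptions:
\begin{enumerate}[label=(\arabic*)]
\item $S$ is $C^1_\he$-regular of dimension $m$;
\item $\pp S=\overline S\setminus S$ is $C^1_\he$-regular of dimension $m-1$;
\item $S$ locally extends across $\pp S$ to a larger $C^1_\he$-regular submanifold.
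\end{enumerate}
They approximate $S$ by Euclidean $C^1$ submanifolds. This is hardest in the \emph{critical} dimension $m=n+1$, where the Hausdorff dimensions of $S$ and $\pp S$ differ by two. More recently, Magnani and Tripaldi~\cite{MT} obtained Stokes formulae in positively graded groups for submanifolds that are $C^1$ in the Euclidean sense, and Franchi and Pansu~\cite{FP} compared the existing theories of currents in $\he^n$.

We dispense with all three assumptions. Below, $\s^a$ is the spherical Hausdorff measure of $\he^n$ and $\HE^a$ is the Euclidean Hausdorff measure.

\begin{defi}
Let $O\subset\he^n$ be open. A \emph{topological $m$-submanifold with boundary} of $O$ is a relatively closed set $M\subset O$ which, in the induced topology, is an $m$-manifold with a possibly empty boundary $\pp M$. It has \emph{locally finite measure} if $\s^m\res M$ (for $m\le n$) or $\s^{m+1}\res M$ (for $m\ge n+1$) is locally finite in $O$.
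\end{defi}

The embedding may be wild, so we must first say how forms are integrated on $M$. Put $k\coloneqq 2n+1-m$. Let $\A^m$ be the measure used in~\cite{DJNV} for integration: it is $\HE^m$ if $m\le n$, and otherwise it is the multiple of $\s^{m+1}$ that agrees with $\HE^m$ on vertical $m$-planes. If $m\ge n+1$, a \emph{test plane} is an oriented horizontal subgroup $\V$ of dimension $k$, its \emph{translates} are its left cosets, and a set is \emph{rectifiable} if countably many $m$-dimensional $C^1_\he$-regular submanifolds cover $\A^m$-almost all of it. If $m\le n$, we use all oriented linear $k$-planes, Euclidean translates and Euclidean $C^1$ submanifolds. An isolated intersection of an oriented $M$ with a translate of $\V$ has an integer index.

\begin{teo}\label{thm_structure}
Let $M$ be an oriented topological $m$-submanifold with boundary of $O$, with locally finite measure. There are a rectifiable Borel set $M^*\subset M\setminus\pp M$, a Borel unit tangent $m$-vector field $t_M$ on $M^*$, and a Borel function $\Theta_M:M\to\{0,1,2,\dots\}$, positive exactly on $M^*$, with the following property. For every test plane $\V$, almost every translate of $\V$ meets $M\setminus\pp M$ in a discrete set, and the index at each point $p$ of this set is
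\[
\Theta_M(p)\,\sgn\big(t_M(p)\wedge\V\big).
\]
These objects are unique up to $\A^m$-negligible sets.
\end{teo}

The set $M^*$ has positive measure in every nonempty open subset of $M$, see Remark~\ref{rem_nontrivial}. We say that $M$ has \emph{locally finite mass} if it has locally finite measure and $\Theta_M\,\A^m\res M$ is locally finite in $O$. In this case we set
\begin{equation}\label{eq_integral}
\int_M\omega\coloneqq\int_{M^*}\Theta_M\,\langle t_M|\omega\rangle\,d\A^m
\end{equation}
for $\omega$ in the space $\D^m_\he(O)$ of compactly supported Rumin $m$-forms. On $C^1_\he$-regular submanifolds this is the integral of~\cite{DJNV}. Here is our main result.

\begin{teo}\label{thm_main}
Let $1\le m\le 2n+1$ and let $M$ be an oriented topological $m$-submanifold with boundary of $O$. Give $\pp M$ the induced orientation. If $M$ and $\pp M$ have locally finite mass, then
\begin{equation}\label{eq_stokes}
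\int_Md_c\omega=\int_{\pp M}\omega\qquad\text{for every }\omega\in\D_\he^{m-1}(O).
\end{equation}
\end{teo}

The condition on the multiplicities says that~\eqref{eq_integral} is an integral against a Radon measure. It cannot be omitted: for $n+1\le m\le 2n-1$ there are spheres with finite measure and infinite mass (Example~\ref{ex_mass}). In many cases, however, it holds automatically. Let us call a submanifold \emph{Lipschitz regular} if, near each of its points, it is $C^1_\he$-regular or coincides with an entire intrinsic Lipschitz graph. In dimensions $0$ and $2n+1$ we mean discrete sets and open sets.

\begin{cor}\label{cor_main}\
\begin{enumerate}[label=\textup{(\alph*)}]
\item In Theorem~\ref{thm_main}, locally finite measure of $M$ and $\pp M$ suffices when $m\le2$ or $m=2n+1$, hence for every $m$ in $\he^1$. It also suffices, for all $m$ and $n$, when each of $M$ and $\pp M$ is Lipschitz regular around almost all of its points.
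\item Let $S$ be an oriented Lipschitz regular $m$-submanifold with locally finite measure in $\he^n$. If $\overline S\setminus S$ is Lipschitz regular of dimension $m-1$, then
\[
\int_Sd_c\omega=\sum_\Gamma\kappa_\Gamma\int_\Gamma\omega\qquad\text{for every }\omega\in\D_\he^{m-1}(\he^n).
\]
Here $\Gamma$ runs over the orientable components of $\overline S\setminus S$, each with a fixed orientation, and the integers $\kappa_\Gamma$ are the coefficients of the homological boundary of $S$.
\item If, instead, $\overline S\setminus S$ has topological dimension at most $m-2$ and is negligible for $\s^m$ \textup($m\le n$\textup) or $\s^{m+1}$ \textup($m\ge n+1$\textup), then $\int_Sd_c\omega=0$.
\end{enumerate}
\end{cor}

Under assumptions (1)--(3), $\overline S$ is a topological manifold with boundary $\pp S$, see~\cite[Section~3]{DJNV}. Hence (a) contains the theorem of~\cite{DJNV}, and it also allows corners, cusps and oscillation at the boundary. Part (b) describes exactly what happens when (3) is dropped.

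Multiplicities defined by local degrees go back to the area theory of Rad\'o and Federer~\cite{Rado,FedMA,FedCA}. For $m\le n$ our statements are Euclidean in nature and close to that theory. We prove them because the critical case depends on them. For $m=2n+1$, Theorem~\ref{thm_main} is a form of the Gauss--Green theorem of~\cite{FSSC01}. The main contribution is thus the range $n+1\le m\le2n$. Basso, Marti and Wenger~\cite{BMW} and Marti~\cite{Marti} use degree theory to build integral currents on metric $m$-manifolds of finite $m$-dimensional Hausdorff measure, but no submanifold of $\he^n$ has this property when $m>n$.

We do not approximate $M$. We count its intersections with almost every translate of a Lipschitz cube, as White~\cite{White99} does for Euclidean flat chains. Section~\ref{sec_chains} shows that the average count is the integral of a continuous function of the tangent plane of the cube. In Section~\ref{sec_blowup} we blow up at a typical point and find that horizontal planes minimize the limit functional. The Euler--Lagrange equations then force the blow-up to be a vertical plane. Deducing rectifiability from the rigidity of blow-ups is the scheme of~\cite{White89} and, in $\he^n$, of~\cite{Vittone}; here it has to be carried out before any current is available. In Section~\ref{sec_stokes} we average the topological identity $\pp M\cdot c=\pm M\cdot\pp c$ over the translates of a cube $c$. In the critical case $c$ is not horizontal, but its boundary is. The result is Theorem~\ref{thm_chains}, which holds for homology classes on closed sets and contains Theorem~\ref{thm_main}.

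\section{Notation and preliminary results}

\subsection{Heisenberg groups and the Rumin complex}
We identify $\he^n$ with its Lie algebra $\hel=\hel_1\oplus\R T=\R^{2n+1}$ by the exponential map. For $v,w\in\hel_1$ we write $[v,w]=\varpi(v,w)T$, so that $\varpi$ is a symplectic form. Elements of $\hel$ act on functions as left invariant vector fields. We fix a left invariant, homogeneous and rotationally invariant distance as in~\cite{DJNV}, for instance the Kor\'anyi distance. The contact form is $\theta$.

Let $\mathcal I^j$ be the space of $j$-covectors $\theta\wedge\lambda+d\theta\wedge\lambda'$, and $\mathcal J^j$ the space of $j$-covectors whose products with $\theta$ and $d\theta$ vanish. Rumin $j$-forms are smooth sections of $\bigwedge^j\hel^*/\mathcal I^j$ if $j\le n$, and of $\mathcal J^j$ if $j\ge n+1$. Every smooth $n$-form $\alpha$ has a unique modification $\tilde\alpha=\alpha+\theta\wedge\lambda$ such that $d\tilde\alpha$ is a section of $\mathcal J^{n+1}$, and $D\alpha=d\tilde\alpha$. We use two facts of symplectic linear algebra.
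\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} If $j\le n$, a $j$-covector vanishing on all $j$-tuples of commuting horizontal vectors belongs to $\mathcal I^j$. Indeed, these covectors define a proper submodule of the irreducible $\mathrm{Sp}(\hel_1)$-module $\bigwedge^j\hel^*/\mathcal I^j$.
\item\label{A2} If $\zeta'\in\mathcal I^n$ and $\theta\wedge\zeta'\in\mathcal J^{n+1}$, then $\theta\wedge\zeta'=0$. Indeed, multiplication by $(d\theta)^2$ is injective on $\bigwedge^{n-2}\hel_1^*$.
\end{enumerate}

\subsection{The ambient group}
Given $m$ and $k=2n+1-m$, we let $G$ be $\he^n$ if $m\ge n+1$, and the Euclidean group $(\R^{2n+1},+)$ if $m\le n$. Products, left translations $\tau_g$, dilations $\delta_r$, the distance $d$, balls and Lipschitz maps refer to $G$. Let $Q$ be the homogeneous dimension of $G$. In both cases $\A^m$ is a multiple of the $(Q-k)$-dimensional spherical measure of $G$, or is comparable with it. The Lebesgue measure $dg$ is bi-invariant, and $|A|$ denotes the Lebesgue measure of $A$. A \emph{regular submanifold} is a $C^1_\he$-regular, respectively $C^1$, submanifold of dimension $m$. Its \emph{tangent groups} are vertical, respectively arbitrary, linear $m$-planes.

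A \emph{frame} is a $k$-tuple $L=(v_1,\dots,v_k)$ of commuting vectors in the first layer of $G$. We identify it with the homomorphism $L(s)=\exp\sum s_iv_i$, and also with its restriction to the cube $P\coloneqq[-\frac12,\frac12]^k$. The images of injective frames are the test planes. To an $m$-vector $t$ we associate the $k$-covector $\xi$ given by
\begin{equation}\label{eq_dual}
\omega\wedge\xi=\langle t|\omega\rangle\,\mathrm{vol}\quad\text{for all $m$-covectors }\omega,
\end{equation}
so that $\xi(L)=\mathrm{vol}(t\wedge v_1\wedge\dots\wedge v_k)$. The rescalings of a measure $\mu$ at $p$ are
\[
\mu_{p,r}(A)\coloneqq r^{k-Q}\mu(p\,\delta_rA).
\]

\subsection{Known results}
We rely on the following statements, whose Euclidean versions are classical. Here $1\le k\le 2n$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{Pdens} \emph{Densities}~\cite[2.10.19]{Federer}. Let $E$ be a Borel set such that $\mu=\A^m\res E$ is locally finite. Then $0<\limsup_{r\to0}r^{k-Q}\mu(B(p,r))<\infty$ for $\mu$-a.e.\ $p$. If $A$ is Borel, $\mu$-a.e.\ $p\in A$ is a \emph{density point} of $A$, that is, $\mu(B(p,r)\setminus A)=o(r^{Q-k})$.
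\item\label{Ppansu} \emph{Differentiability}~\cite{Pansu}. If $\gamma:P\to G$ is Lipschitz, then for a.e.\ $s$ its left trivialized differential $d\gamma_s$ is a frame and $d(\gamma(s)^{-1}\gamma(s+s'),d\gamma_s(s'))=o(|s'|)$.
\item\label{Pext} \emph{Lipschitz extension}~\cite[\S3.5]{Gromov},~\cite{WY}. For $1\le j\le k$, every $\ell$-Lipschitz map from the boundary of a $j$-cube to $G$ has a $C\ell$-Lipschitz extension to the cube. (Recall that $k\le n$ if $G=\he^n$.) By subdividing and extending cell by cell, one deduces that a continuous map from a finite cubical complex of dimension at most $k$ to $G$, Lipschitz on a subcomplex, is a uniform limit of Lipschitz maps that agree with it on the subcomplex.
\item\label{Pwhit} \emph{Whitney extension}~\cite[Theorem~6.8]{FSSC01}. Let $K$ be compact and let $\ell_p:G\to\R^k$ be homogeneous homomorphisms depending continuously on $p\in K$. If $|\ell_p(p^{-1}q)|=o(d(p,q))$ uniformly for $p,q\in K$, there is a map $G\to\R^k$ of class $C^1_\he$, respectively $C^1$, that vanishes on $K$ and has differential $\ell_p$ at each $p\in K$.
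\item\label{Parea} \emph{Area formula}~\cite{FSSC07,CM}, see also~\cite[Section~2]{DJNV}. Let $S$ be a regular submanifold with tangent group $\W$ at $p$. Then $(\A^m\res S)_{p,r}\rightharpoonup\HE^m\res\W$ as $r\to0$. Some test plane is transversal to $\W$. For any such plane $\V$, near $p$ the projection $S\to G/\V$ is a homeomorphism onto an open set, under which $\A^m$-null sets correspond to Lebesgue null sets. The last assertion also holds for intrinsic Lipschitz graphs, with $\V$ the direction of the graph~\cite{FS}.
\end{enumerate}

\section{Topological chains and intersection indices}\label{sec_chains}

\begin{defi}
A \emph{topological $m$-chain} in $O$ is a triple $(E,F,\sigma)$, where $F\subset E$ are relatively closed subsets of $O$ and $\sigma\in H^k(O\setminus F,O\setminus E;\Z)$ is a singular cohomology class. Its \emph{boundary} is the $(m-1)$-chain $(F,\emptyset,\pp\sigma)$, where $\pp\sigma\in H^{k+1}(O,O\setminus F;\Z)$ is $(-1)^m$ times the image of $\sigma$ under the connecting homomorphism.
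\end{defi}

Thus $\sigma$ assigns an intersection number $\sigma(c)\in\Z$ to every singular $k$-chain $c$ in $O\setminus F$ whose boundary misses $E$. This number vanishes if $c$ misses $E$ or is a boundary in $O\setminus F$. For a $(k+1)$-chain $c$ in $O$ whose boundary misses $F$ we have
\begin{equation}\label{eq_top}
\pp\sigma(c)=(-1)^m\sigma(\pp c).
\end{equation}
By duality, $H^k(O\setminus F,O\setminus E;\Z)$ is the Borel--Moore homology group $H_m^{BM}(E\setminus F;\Z)$, and $\pp$ corresponds to the homological boundary~\cite[Chapter~V]{Bredon}. Hence the fundamental class of an oriented topological submanifold $M$ gives a chain $(M,\pp M,\sigma_M)$ with $\pp\sigma_M=\sigma_{\pp M}$. Signs are normalized as in the smooth case: a transversal intersection counts as $\sgn\xi(L)$, with $\xi$ as in~\eqref{eq_dual}, and boundaries are oriented with the outward direction first.

From now until the end of the proof of Theorem~\ref{thm_rect} we assume $1\le k\le2n$. We fix an open set $U\subset G$, a relatively closed set $E\subset U$ such that $\mu\coloneqq\A^m\res E$ is locally finite in $U$, and $\sigma\in H^k(U,U\setminus E;\Z)$. For a chain, the results will be applied to $O\setminus F$ and $E\setminus F$.

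A continuous map $\gamma:P\to G$ is regarded as a singular chain, and we put $\sigma(\gamma)\coloneqq0$ when the intersection number is undefined. If $s$ is interior to $P$ and isolated in $\gamma^{-1}(E)$, the \emph{index} $\ind(\gamma,s)$ is the value of $\sigma$ on the restriction of $\gamma$ to a small cube centred at $s$. Otherwise we set $\ind(\gamma,s)\coloneqq0$. For a frame $L$ we write $\ind_L(p)\coloneqq\ind(pL,0)$.

The first lemma is an inequality of Eilenberg type.

\begin{lem}\label{lem_count}
If $\gamma$ is an $\ell$-Lipschitz map from a $k$-cube to $G$, $A$ is a Borel subset of the cube and $Z\subset G$ is Borel, then
\[
\int_G\#\{s\in A:g\gamma(s)\in Z\}\,dg\le C\ell^k|A|\,\A^m(Z),
\]
provided $\A^m(Z)<\infty$.
\end{lem}
\begin{proof}
By a covering argument we may assume that $A$ is a cube. Cover $Z$ by balls $B(p_i,r_i)$ with $r_i<1/h$ and $\sum r_i^{Q-k}\le C\A^m(Z)+1/h$, and set
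\[
u_h(g)\coloneqq\sum_i(\ell/r_i)^k\,\big|\{s\in A:g\gamma(s)\in B(p_i,2r_i)\}\big|.
\]
By right invariance, $\int u_h\,dg=C\ell^k|A|\sum r_i^{Q-k}$. If $g\gamma(s)\in B(p_i,r_i)$, the points of $A$ within distance $r_i/\ell$ of $s$ contribute at least a fixed positive constant to $u_h(g)$, for large $h$. For finitely many distinct $s$ and large $h$, these sets are disjoint. So the integrand in the statement is at most $C\liminf_hu_h(g)$, and Fatou's lemma applies.
\end{proof}

In particular, let $\gamma:P\to G$ be Lipschitz. For a.e.\ $g$ with $g\gamma(P)\subset U$, the set $(g\gamma)^{-1}(E)$ is finite and misses $\pp P$, so that
\begin{equation}\label{eq_sum}
\sigma(g\gamma)=\sum_s\ind(g\gamma,s).
\end{equation}

\begin{lem}\label{lem_collar}
Let $\gamma,\gamma':P\to G$ be $\ell$-Lipschitz, with $d(\gamma,\gamma')\le\ve\ell$ on $\pp P$ for some $\ve\in(0,1]$. Let $K$ be a Borel set whose $C\ell$-neighbourhood $K'$ lies in $U$. Then
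\[
\big|\{g:g\gamma(0)\in K,\ \sigma(g\gamma)\ne\sigma(g\gamma')\}\big|\le C\ve\ell^k\mu(K').
\]
\end{lem}
\begin{proof}
Choose an integer $N$ with $\ve\le1/N\le2\ve$ and divide $\pp P\times[0,1/N]$ into cubes of side $1/N$. Applying~\ref{Pext} cell by cell, we get a homotopy $H:\pp P\times[0,1/N]\to G$ from $\gamma|_{\pp P}$ to $\gamma'|_{\pp P}$ that is $C\ell$-Lipschitz on each cube. With suitable signs, $\gamma$, $\gamma'$ and $H$ form a cycle in the contractible ball $B(\gamma(0),C\ell)$. Hence $\sigma(g\gamma)=\sigma(g\gamma')$ whenever $g\gamma(0)\in K$ and $gH$ misses $E\cap K'$. Now apply Lemma~\ref{lem_count} to $H$.
\end{proof}

\begin{pro}\label{pro_densities}
After discarding a $\mu$-null set of points $p$, there are functions $a_j(p,L)\ge0$, $j\in\Z\setminus\{0\}$, Borel in $p\in E$ and defined for all frames $L$, with the following properties. Put $b(p,L)\coloneqq\sum_ja_j(p,L)$.
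\begin{enumerate}[label=\textup{(\roman*)}]
\item For every Lipschitz map $\gamma:P\to G$ and every Borel function $\psi\ge0$ on $P\times U$,
\begin{equation}\label{eq_kin}
\int_G\sum_{s:\,\ind(g\gamma,s)=j}\psi(s,g\gamma(s))\,dg=\int_P\int_E\psi(s,p)\,a_j(p,d\gamma_s)\,d\mu(p)\,ds.
\end{equation}
\item $b(p,L)\le C|L|^k$, and $\sum_j|a_j(p,L)-a_j(p,L')|\le C_R|L-L'|^{1/2}$ for $|L|,|L'|\le R$.
\item For each $L$, $a_j(\cdot,L)=0$ almost everywhere outside $\{\ind_L=j\}$. For all $p$ and $L$, at most one of the numbers $a_j(p,L)$ is nonzero.
\item $a_j(p,L\circ A)=|\det A|\,a_{j\sgn\det A}(p,L)$ for $A\in GL(\R^k)$. In particular, $b(p,L)=0$ if $L$ is not injective.
\end{enumerate}
\end{pro}
\begin{proof}
Take first $\gamma=L$, defined on all of $\R^k$. The left side of~\eqref{eq_kin} defines a measure on $\R^k\times E$. It is invariant under translations of $\R^k$ and concentrated on $\R^k\times\{\ind_L=j\}$. By Lemma~\ref{lem_count}, the sum of these measures over $j$ is at most $C|L|^kds\otimes\mu$. This defines $a_j(\cdot,L)$ almost everywhere. For fixed $L$ and $A$, it gives (iii), (iv) and the first bound in (ii) at a.e.\ $p$.

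For a Lipschitz map $\gamma$, put $\gamma_{s,r}(s')\coloneqq\gamma(s+rs')$, $s'\in P$. We claim that, for $\psi\in C_c(\operatorname{int}P\times U)$, the left side of~\eqref{eq_kin} equals
\begin{equation}\label{eq_riemann}
\lim_{r\to0}r^{-k}\int_G\int_P\psi(s,g\gamma(s))\,\uno\{\sigma(g\gamma_{s,r})=j\}\,ds\,dg.
\end{equation}
Let $K'\subset U$ be a compact neighbourhood of the projection of $\spt\psi$, and let $N(g)$ be the number of $s$ with $g\gamma(s)\in E\cap K'$. When $N(g)<\infty$, $r^{-k}$ times the inner integral converges to the sum in~\eqref{eq_kin}. For all $r$ below a threshold independent of $g$, it is bounded by $N(g)\sup|\psi|$. Since $N$ is integrable, the claim follows. Taking $\gamma=L$ and substituting $p=gL(s)$, we find
\begin{equation}\label{eq_weak}
r^{-k}\uno\{\sigma(p\cdot rL)=j\}\,dp\rightharpoonup a_j(\cdot,L)\,\mu\qquad\text{in }U,
\end{equation}
where $rL=(rv_1,\dots,rv_k)$.

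On $P$ we have $d(rL,rL')\le C_Rr|L-L'|^{1/2}$. Also, $\sum_j|\uno\{x=j\}-\uno\{x'=j\}|\le2\cdot\uno\{x\ne x'\}$ for integers $x,x'$. Thus Lemma~\ref{lem_collar} and~\eqref{eq_weak} give the second bound in (ii) almost everywhere, for each pair $L,L'$. We may therefore define $a_j(p,\cdot)$ on a countable dense set of frames and extend it by continuity. For each $L$ this agrees almost everywhere with the first definition. By continuity, (ii)--(iv) hold outside a single null set.

Finally, for a general $\gamma$, exchange the integrals in~\eqref{eq_riemann} and substitute $p=g\gamma(s)$. The inner integral becomes
\[
r^{-k}\int\psi(s,p)\,\uno\{\sigma(p\,\gamma(s)^{-1}\gamma_{s,r})=j\}\,dp,
\]
which is uniformly bounded by Lemma~\ref{lem_count}. For a.e.\ $s$, \ref{Ppansu} and Lemma~\ref{lem_collar} allow us to replace $\gamma(s)^{-1}\gamma_{s,r}$ by $r\,d\gamma_s$, with an error $o(1)$. Now~\eqref{eq_weak} and dominated convergence give~\eqref{eq_kin} for $\psi\in C_c(\operatorname{int}P\times U)$, hence for every Borel $\psi\ge0$.
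\end{proof}

\section{Blow-up and rectifiability}\label{sec_blowup}

Let $E^*$ be the set of points $p$ such that $b(p,\cdot)$ is not identically zero. In this section we prove the following.

\begin{teo}\label{thm_rect}
The set $E^*$ is rectifiable. There are a Borel unit tangent field $t$ on $E^*$, with associated covectors $\xi_p$, and a Borel function $\Theta:E^*\to\{1,2,\dots\}$ such that, for a.e.\ $p\in E^*$ and every frame $L$,
\begin{equation}\label{eq_aj}
a_j(p,L)=|\xi_p(L)|\ \uno\{j=\Theta(p)\sgn\xi_p(L)\}.
\end{equation}
\end{teo}

\subsection{A variational property of tangent measures}
Fix a countable dense set $\mathcal L_0$ of frames, and put
\[
E_{L,\rho}\coloneqq\{q\in E:qL(s)\notin E\text{ for }0<|s|\le\rho\}.
\]
By~\ref{Pdens}, Lusin's theorem and Proposition~\ref{pro_densities}, a.e.\ $p\in E^*$ has these properties:
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $0<\limsup_{r\to0}r^{k-Q}\mu(B(p,r))<\infty$;
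\item\label{G2} $\int_{B(p,r)}\sum_j|a_j(q,L)-a_j(p,L)|\,d\mu(q)=o(r^{Q-k})$ for $L\in\mathcal L_0$, and hence locally uniformly in $L$;
\item\label{G3} if $L\in\mathcal L_0$ and $b(p,L)>0$, then $p$ is a density point of some $E_{L,\rho}$.
\end{enumerate}
Fix such a point. Write $b(L)\coloneqq b(p,L)$, $\mu_r\coloneqq\mu_{p,r}$ and $\sigma_r(\gamma)\coloneqq\sigma(p\,\delta_r\gamma)$. Let $N_r(\gamma)$ be the number of $s$ with $\ind(p\,\delta_r\gamma,s)\ne0$. Let $\Tan$ be the set of weak limits of $\mu_r$ along sequences $r\to0$. By~\ref{G1}, every such sequence has a convergent subsequence and $\Tan\ne\{0\}$. The set $\Tan$ is compact, connected and invariant under $\nu\mapsto\nu_{0,R}$.

For $\nu\in\Tan$ and $0\le\phi\in C_c^\infty(G)$ we define
\[
f(q)\coloneqq\int\phi(q'q^{-1})\,d\nu(q'),\qquad\F(\gamma)\coloneqq\int_Pf(\gamma(s))\,b(d\gamma_s)\,ds.
\]
The function $f$ is smooth and nonnegative, and $f\,dq\rightharpoonup\nu$ when $\phi$ runs through an approximate identity.

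\begin{lem}\label{lem_min}
Let $\nu\in\Tan$, let $q\in G$ and let $L$ be a frame.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\gamma_h:P\to G$ are equi-Lipschitz and $\gamma_h\to qL$ uniformly on $\pp P$, then $\F(qL)\le\liminf_h\F(\gamma_h)$.
\item The measure $\phi\mapsto b(L)\int_P\int\phi(q'L(s)^{-1})\,d\nu(q')\,ds$ has a density with values in $\{0,1\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $r\to0$ along a sequence with $\mu_r\rightharpoonup\nu$. After rescaling, \eqref{eq_kin} and~\ref{G2} give
\begin{equation}\label{eq_N}
\int\phi(g)N_r(g\gamma)\,dg\to\F(\gamma)
\end{equation}
for every Lipschitz $\gamma$. We claim that
\begin{equation}\label{eq_one}
\int\phi(g)\,\uno\{\sigma_r(gqL)\ne0\}\,dg\to\F(qL).
\end{equation}
By Lemma~\ref{lem_collar} and the continuity of $b$, it suffices to consider $L\in\mathcal L_0$. By~\eqref{eq_sum}, the difference $N_r(gqL)-\uno\{\sigma_r(gqL)\ne0\}$ is nonnegative for a.e.\ $g$. This settles the case $b(L)=0$. If $b(L)>0$, take $\rho$ as in~\ref{G3}. The difference vanishes when $p\,\delta_r(gqL)$ meets $E$ at most once. When it meets $E$ at least twice and $r$ is small, none of the intersections lies in $E_{L,\rho}$. So the difference is at most the number of intersections with $E\setminus E_{L,\rho}$. Its integral against $\phi$ tends to zero by Lemma~\ref{lem_count} and~\ref{G3}, and~\eqref{eq_one} follows.

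If $\gamma$ and $qL$ are $\ell$-Lipschitz and $\ve\ell$-close on $\pp P$, Lemma~\ref{lem_collar} and~\eqref{eq_sum} yield
\[
\int\phi(g)\,\uno\{\sigma_r(gqL)\ne0\}\,dg\le\int\phi(g)N_r(g\gamma)\,dg+C'\ve,
\]
with $C'$ independent of $\ve$ and of small $r$. Passing to the limit proves (a).

Let $u_r(g)\coloneqq\uno\{\sigma_r(gL)\ne0\}$. Lemma~\ref{lem_collar}, applied to $L$ and $qL$, shows that on each compact set the $L^1$ norm of $u_r(\cdot\,q)-u_r$ tends to zero as $q\to0$, uniformly for small $r$. By the Kolmogorov--Riesz criterion, $(u_r)$ is precompact in $L^1_{loc}$. Its weak limit is the measure in (b), by~\eqref{eq_one}. The convergence is therefore strong, and (b) follows.
\end{proof}

The next lemma is a variant of the fact that quasiconvexity implies rank one convexity.

\begin{lem}\label{lem_lip}
The function $b$ is locally Lipschitz on the manifold of injective frames.
\end{lem}
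\begin{proof}
Let $(v,v_2,\dots,v_k)$ and $(v',v_2,\dots,v_k)$ be frames. Let $c_h$ be the curve with $c_h(0)=0$ whose left trivialized velocity is alternately $2v$ and $2v'$, on intervals of length $1/h$. The maps $\gamma_h(s)=c_h(s_1)\exp\sum_{i\ge2}s_iv_i$ are equi-Lipschitz and converge uniformly to the frame $(v+v',v_2,\dots,v_k)$. Choose $\nu\ne0$ and $\phi$ with $f(0)>0$. Lemma~\ref{lem_min}(a) gives
\[
b(v+v',v_2,\dots,v_k)\le b(v,v_2,\dots,v_k)+b(v',v_2,\dots,v_k).
\]
Thus $b$ is a seminorm in each variable, and $b(L)\le C|v_1|\cdots|v_k|$ by homogeneity. This proves the lemma in the Euclidean case.

In $\he^n$, consider the transvections $A_tv=v+t\varpi(v,e)e$, with $e\in\hel_1$. Composing $L$ with an element of $O(k)$ changes neither $b(L)$ nor $b(A_tL)$, so we may assume $\varpi(v_i,e)=0$ for $i\ge2$. Then $A_t$ moves only $v_1$, and $|b(A_tL)-b(L)|\le C|t||e|^2|L|^k$. The generators of transvections span $\mathfrak{sp}(\hel_1)$, and $\mathrm{Sp}(\hel_1)$ acts transitively on injective frames. The lemma follows.
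\end{proof}

Call a frame $L$ \emph{good} if $b(L)>0$ and $b$ is differentiable at $L$. Good frames exist by Rademacher's theorem.

\begin{lem}\label{lem_EL}
Let $L=(v_1,\dots,v_k)$ be good and let $G=\he^n$. There are commuting vectors $w_1,\dots,w_k\in\hel_1$ with $\varpi(v_i,w_l)=\delta_{il}$ and
\begin{equation}\label{eq_db}
db_L(\dot v_1,\dots,\dot v_k)=b(L)\sum_i\varpi(\dot v_i,w_i).
\end{equation}
Let $\mathfrak z\subset\hel_1$ be the $\varpi$-orthogonal complement of all the $v_i$ and $w_i$. Then, for all $\nu$ and $\phi$,
\begin{equation}\label{eq_EL}
Tf+\sum_iv_iw_if=0,\qquad zf=0\quad\text{for }z\in\mathfrak z.
\end{equation}
In the Euclidean case there is a complement $\mathfrak z$ of the image of $L$ such that $zf=0$ for all $z\in\mathfrak z$, $\nu$ and $\phi$.
\end{lem}
\begin{proof}
Any linear extension of $db_L$ to $\hel_1^k$ has the form~\eqref{eq_db}. The identity $b(L\circ A)=|\det A|\,b(L)$ forces $\varpi(v_i,w_l)=\delta_{il}$. For vectors tangent to the manifold of frames, the matrix $\varpi(\dot v_i,v_l)$ is symmetric. Hence replacing $w_i$ by $w_i-\frac12\sum_l\varpi(w_i,w_l)v_l$ preserves~\eqref{eq_db}. The new vectors commute.

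For $u\in C_c^\infty(\operatorname{int}P)$ consider
\begin{equation}\label{eq_variation}
\gamma_\ve(s)\coloneqq qL(s)\exp\Big(\ve u(s)T-\ve\sum_l\pp_lu(s)\,w_l\Big).
\end{equation}
Its left trivialized derivative in $s_i$ is $v_i-\ve\sum_l\pp_{il}u\,w_l$, because the bracket $[v_i,-\ve\sum_l\pp_lu\,w_l]$ cancels $\ve\pp_iu\,T$. So $\gamma_\ve$ is horizontal, hence Lipschitz, and $b(d\gamma_\ve)=b(L)+o(\ve)$ uniformly by~\eqref{eq_db}. Lemma~\ref{lem_min}(a) shows that $\F(\gamma_\ve)$ is minimal at $\ve=0$. Therefore
\[
\int_P\Big(u(s)\,Tf(qL(s))-\sum_l\pp_lu(s)\,w_lf(qL(s))\Big)ds=0.
\]
Integrating by parts gives the first equation. The second follows in the same way from $\gamma_\ve(s)=qL(s)\exp(\ve u(s)z)$. In the Euclidean case, $db_L(\dot v_1,\dots,\dot v_k)=b(L)\sum\eta_i(\dot v_i)$ for covectors with $\eta_i(v_l)=\delta_{il}$, and we use this second variation with $\mathfrak z=\bigcap\ker\eta_i$.
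\end{proof}

\subsection{Flatness of tangent measures}
If $G=\he^n$ and $k<n$, then $Tf=0$ follows at once from~\eqref{eq_EL}, since $[\mathfrak z,\mathfrak z]=\R T$. For $k=n$ only the second order equations are available. We use all of them together, as well as the sign of $f$.

\begin{lem}\label{lem_vertical}
If $G=\he^n$, then $Tf=0$ for all $\nu$ and $\phi$.
\end{lem}
\begin{proof}
Let $\mathfrak s$ be the set of $B\in\operatorname{End}(\hel_1)$ for which there is $\lambda(B)\in\R$ with
\begin{equation}\label{eq_s}
\varpi(Bv,w)+\varpi(v,Bw)=\lambda(B)\varpi(v,w),\qquad b(e^{tB}L)=e^{-t\lambda(B)}b(L)
\end{equation}
for all $v,w,t,L$. This is the Lie algebra of a closed subgroup of the conformal symplectic group, and $\lambda$ vanishes on commutators.

Define $B_q$ by $\varpi(B_qv,w)=vwf(q)$. The first identity in~\eqref{eq_s} holds with $\lambda=Tf(q)$. At a good frame, \eqref{eq_db} and~\eqref{eq_EL} give $db_L(B_qL)=-Tf(q)\,b(L)$. The same holds at points of differentiability where $b=0$, as these are minima. By Lemma~\ref{lem_lip} we can integrate this identity along the flow of $B_q$. Hence
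\[
B_q\in\mathfrak s\quad\text{and}\quad\lambda(B_q)=Tf(q)\qquad\text{for every }q.
\]

Let $I\subset\hel_1$ be a maximal $\mathfrak s$-invariant isotropic subspace, possibly zero, and let $I^\varpi$ be its $\varpi$-orthogonal. For $v\in I$ we have $vvf(q)=\varpi(B_qv,v)=0$ for all $q$. So $f$ is affine on each line $q\exp(\R v)$. Since $f\ge0$, we get $vf=0$. It follows that $\varpi(B_qw,v)=wvf(q)=0$ for every $w$. Thus $B_q$ belongs to the ideal
\[
\mathfrak a\coloneqq\{B\in\mathfrak s:B\hel_1\subset I^\varpi\}.
\]
It remains to prove that $\lambda=0$ on $\mathfrak a$.

Suppose that $B\in\mathfrak a$ and $\lambda(B)=-1$. Denote by a bar the action on $I^\varpi/I$. By the maximality of $I$, every invariant subspace of $I^\varpi/I$ meets its orthogonal trivially. The action is therefore completely reducible, and $\bar{\mathfrak s}$ is reductive. Its ideal $\bar{\mathfrak a}$ is the sum of $[\bar{\mathfrak a},\bar{\mathfrak a}]$ and a central subspace of $\bar{\mathfrak s}$. After subtracting from $B$ an element of $[\mathfrak a,\mathfrak a]$, we may assume that $\bar B$ is central in $\bar{\mathfrak s}$.

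The generalized eigenspaces of $\bar B$ for two eigenvalues are $\varpi$-orthogonal unless the eigenvalues add up to $-1$. Those with real part greater than $-\frac12$ thus give a real invariant isotropic subspace, which must be zero. Moreover, $B$ acts as $0$ on $\hel_1/I^\varpi$, and then as $-1$ on $I$ by~\eqref{eq_s}. So no eigenvalue of $B$ has positive real part, and $e^{tB}$ grows at most polynomially as $t\to+\infty$. But $e^tb(L)=b(e^{tB}L)\le C|e^{tB}L|^k$, which is impossible when $b(L)>0$.
\end{proof}

\begin{lem}\label{lem_flat}
There are $\kappa>0$ and a linear $m$-plane $\W$, vertical if $G=\he^n$, such that $\mu_r\rightharpoonup\kappa\HE^m\res\W$ as $r\to0$. If $\xi$ is associated with a unit $m$-vector orienting $\W$, then
\begin{equation}\label{eq_b}
\kappa\,b(L')=|\xi(L')|\qquad\text{whenever }b(L')>0.
\end{equation}
\end{lem}
\begin{proof}
We write the proof for $G=\he^n$. In the Euclidean case the variables $y,t$ and the matrix $\Lambda$ below are absent, and the arguments about them are omitted.

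\emph{Step 1: every nonzero $\nu\in\Tan$ is flat.} Fix a good frame $L$ and use the linear coordinates $\sum x_iv_i+\sum y_iw_i+z+tT$, with $z\in\mathfrak z$. Write $dg=c_0\,dx\,dy\,dz\,dt$. Lemmata~\ref{lem_EL} and~\ref{lem_vertical} show that
\[
\nu=\frac{c_0}{b(L)}\,\nu'\otimes dz\,dt,\qquad\sum_i\pp_{x_i}\pp_{y_i}\nu'=0,
\]
for a Radon measure $\nu'$ on $\R^k_x\times\R^k_y$. By Lemma~\ref{lem_min}(b) for the frame $\rho L$, the convolution of $\nu'$ with $\uno_{\rho P}$ in the variable $x$ is a characteristic function. Hence $\nu'$ disintegrates over $dy$ into Radon measures $\nu_y$ on $\R^k_x$, with $\nu_y(x+\rho P)\in\{0,1\}$ for a.e.\ $(x,y)$ and all rational $\rho>0$. Almost every $\nu_y$ is thus zero or a unit point mass. We write $\nu_y=\uno_A(y)\,\delta_{\varphi(y)}$, and the equation for $\nu'$ becomes
\[
\operatorname{div}_y\big(\uno_A\,(\nabla u)\circ\varphi\big)=0\qquad\text{for }u\in C_c^\infty(\R^k).
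\]
By cutting off, this extends to all smooth Lipschitz functions $u$.

Linear functions $u$ show that $\uno_A$ is constant, so $A=\R^k$ up to a null set. Choosing $u$ with $\nabla u(x)=\arctan(e\cdot x)\,e$ shows that $e\cdot\varphi$ is invariant under translations in the direction $e$, for every $e$. By Fubini's theorem,
\[
(\varphi(y)-\varphi(y'))\cdot(y-y')=0\qquad\text{for a.e. }(y,y').
\]
Fix $k+1$ affinely independent points $y'$ for which this holds for a.e.\ $y$, and subtract the equations from one another. We find that $\varphi$ is affine. Then $\varphi(y)=x_0+\Lambda y$ with $\Lambda$ antisymmetric. Call the resulting measure $\nu^{x_0,\Lambda}$. Note that $(\nu^{x_0,\Lambda})_{0,R}=\nu^{x_0/R,\Lambda}$.

\emph{Step 2: $\Lambda$ is determined up to sign.} The measure $\nu^{x_0,\Lambda}$ has the form $\kappa\HE^m\res q\W$. Let $b(L')>0$. If $\xi(L')=0$, the measure in Lemma~\ref{lem_min}(b) for $L'$ is nonzero and singular, which is excluded. So it has density $\kappa\,b(L')/|\xi(L')|$ on $q\W L'(P)$, and~\eqref{eq_b} holds for this tangent measure.

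Take $v_i'=v_i+\sum_lS_{li}w_l$, where $S=e\otimes e+e'\otimes e'$ and $e,e'\in\R^k$ are small. Since $\xi$ is a multiple of $\bigwedge_id(x-\Lambda y)_i$, we obtain
\[
\frac{b(L')}{b(L)}=\det(\mathrm{Id}-\Lambda S)=1+(e\cdot\Lambda e')^2.
\]
So $b$ determines $\Lambda$ up to sign. (A twofold ambiguity of this kind also occurs in~\cite{Vittone}.) From now on $\Lambda$ is fixed, and each element of $\Tan$ is $0$ or some $\nu^{x_0,\pm\Lambda}$.

\emph{Step 3: convergence.} Fix $0\le\psi\in C_c(G)$ with $\psi(0)>0$, and $0<\eta<\min_\pm\nu^{0,\pm\Lambda}(\psi)$. Rescaling a nonzero tangent measure with $R\to\infty$ shows that one of $\nu^{0,\pm\Lambda}$ lies in $\Tan$. Hence $\limsup_{r\to0}\mu_r(\psi)>\eta$.

Suppose that $\mu_{s_h}\rightharpoonup0$ for some $s_h\to0$. For large $h$, let $r_h$ be the largest $r<s_h$ with $\mu_r(\psi)=\eta$. Then $s_h/r_h\to\infty$. A limit $\nu$ of $\mu_{r_h}$ therefore satisfies $\nu(\psi)=\eta$ and $\nu_{0,R}(\psi)\le\eta$ for all $R\ge1$. As $R\to\infty$, this contradicts Step~1 and the choice of $\eta$. Thus $0\notin\Tan$. Letting $R\to0$ in $\nu^{x_0/R,\pm\Lambda}$, we see that $x_0=0$ for every tangent measure. So the connected set $\Tan$ has at most two elements, hence exactly one.
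\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_rect}]
Lemma~\ref{lem_flat} provides $\kappa(p)$ and $\W_p$ for a.e.\ $p\in E^*$. They are Borel functions of $p$, being defined by a limit. Rectifiability now follows as in~\cite{MSSC}. By the theorems of Lusin and Egorov, almost all of $E^*$ is covered by countably many compact sets $K$ on which:
\begin{itemize}
\item $\W_p=\ker\ell_p$ for surjective homogeneous homomorphisms $\ell_p:G\to\R^k$, continuous in $p$;
\item $\mu(B(p,r))\ge cr^{Q-k}$ for $r<c$, with $c=c(K)>0$;
\item for each $\ve>0$, $\mu\{q\in B(p,2r):|\ell_p(p^{-1}q)|\ge\ve r\}=o(r^{Q-k})$ uniformly in $p$.
\end{itemize}
If $p,q\in K$, $r=d(p,q)$ and $|\ell_p(p^{-1}q)|\ge2\ve r$, the set in the third condition contains a ball centred at $q$ of radius comparable with $\ve r$. For small $r$ this contradicts the second condition. By~\ref{Pwhit}, $K$ lies in a regular submanifold $S$ with tangent groups $\W_p$. By~\ref{Pdens}, $\mu$ and $\A^m\res S$ have the same blow-up at a.e.\ point of $K$. Hence $\kappa=1$ almost everywhere, by~\ref{Parea}.

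It remains to identify the indices at a point $p$ as above. If $b(L)>0$, let $j(L)$ be the only $j$ with $a_j(p,L)>0$. We claim that, as $r\to0$,
\begin{equation}\label{eq_measure}
\sigma_r(gL)\to j(L)\qquad\text{in measure, for $g$ in a neighbourhood of }0.
\end{equation}
By the proof of Lemma~\ref{lem_min}(b) and~\eqref{eq_b}, $\uno\{\sigma_r(gL)\ne0\}$ converges in $L^1_{loc}$ to the characteristic function of $\W L(P)$, which is a neighbourhood of $0$. By~\eqref{eq_N} and~\eqref{eq_one}, the set where $N_r(gL)\ge2$ has locally vanishing measure in the limit. By~\eqref{eq_kin} and~\ref{G2}, so does the set where an index other than $0$ and $j(L)$ occurs. Now~\eqref{eq_sum} gives~\eqref{eq_measure}.

By Proposition~\ref{pro_densities}(iv) we can fix $L$ with $b(L)>0$ and $j(L)>0$. Set $\Theta(p)\coloneqq j(L)$ and orient $\W$ so that $\xi(L)>0$. Let $L'$ be any frame with $\xi(L')>0$. Since $G\setminus\W\cong(\R^k\setminus\{0\})\times\W$, the restrictions of $L$ and $L'$ to $\pp P$ are homotopic in $G\setminus\W$. By~\ref{Pext}, the homotopy $H$ can be taken Lipschitz. For $g$ near $0$, $gH$ stays in a fixed compact set disjoint from $\W$, whose $\mu_r$-measure tends to zero. Arguing as in Lemma~\ref{lem_collar}, we get $\sigma_r(gL')-\sigma_r(gL)\to0$ in measure near $0$. Then~\eqref{eq_one} gives $b(L')>0$, and~\eqref{eq_measure} gives $j(L')=\Theta(p)$. Together with~\eqref{eq_b} and Proposition~\ref{pro_densities}(iv), this proves~\eqref{eq_aj}.
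\end{proof}

\subsection{The multiplicity}
We extend $\Theta$ by zero outside $E^*$. The two extreme dimensions are elementary. If $k=0$, then $\sigma$ is a locally constant integer function on $U$. If $m=0$, then $E$ is discrete and $\sigma$ assigns an integer to each of its points. In both cases we let $\Theta$ be the absolute value of this integer and let its sign determine $t$. Then~\eqref{eq_kin} holds with $a_j$ as in~\eqref{eq_aj}.

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
The argument applies to any $(U,E,\sigma)$ as above. Let $L$ be an injective frame. By Lemma~\ref{lem_count}, almost every translate of its image meets $E$ in a discrete set and misses a given $\mu$-null set. By Proposition~\ref{pro_densities}(iii) and~\eqref{eq_aj},
\begin{equation}\label{eq_index}
\ind_L(p)=\Theta(p)\sgn\xi_p(L)
\end{equation}
at a.e.\ point with $b(p,L)>0$. At a.e.\ point with $b(p,L)=0$ the right side vanishes, and by~\eqref{eq_kin} almost no translate contains such a point with nonzero index. So~\eqref{eq_index} holds at all points of $E$ on almost every translate.

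By~\ref{Parea}, it follows that~\eqref{eq_index} holds $\mu$-almost everywhere on $E\cap S$, whenever $S$ is a regular submanifold transversal to $L$ or an intrinsic Lipschitz graph in the direction of $L$. The same applies to any other triple with the property in the statement. Both rectifiable sets are covered, up to null sets, by countably many such $S$, and uniqueness follows.
\end{proof}

\begin{rem}\label{rem_nontrivial}
Let $B\subset O\setminus\pp M$ be a ball that meets $M$. By duality, $\sigma_M(c)\ne0$ for some singular chain $c$ in $B$ whose boundary misses $M$. By~\ref{Pext}, we may take $c$ to be a sum of Lipschitz cubes. Since $\sigma_M(gc)=\sigma_M(c)$ for $g$ near $0$, \eqref{eq_sum} and~\eqref{eq_kin} give $\A^m(M^*\cap B)>0$.
\end{rem}

\begin{pro}\label{pro_mult}
Let $M$ be as in Theorem~\ref{thm_structure}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Theta_M=1$ almost everywhere on the open part of $M$ where it is Lipschitz regular. Where $M$ is $C^1_\he$-regular, $t_M$ is almost everywhere its orienting tangent vector.
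\item If $m\le2$ or $m\ge2n$, then $\Theta_M\le1$ almost everywhere.
\end{enumerate}
\end{pro}
\begin{proof}
Up to a fixed sign, $\ind_L(p)$ is the local degree at $p$ of the projection $\pi:M\to G/L(\R^k)\cong\R^m$. It is $\pm1$ where $\pi$ is a local homeomorphism. Hence (a) follows from~\ref{Parea} and the last paragraph of the previous proof.

For (b) it suffices to show that $|\ind_L|\le1$ on almost every translate. This is clear for $m=0$ and $m=2n+1$. For $m=1$, local degrees of real functions of one variable are $0$ or $\pm1$. For $m=2n$, take a ball $B\subset O\setminus\pp M$ around $p$. The component of $M\cap B$ through $p$ separates $B$ into exactly two parts, by the Jordan--Brouwer theorem. The index is $\pm1$ or $0$ according to whether the line changes sides at $p$ or not.

For $m=2$ we use an argument of Rad\'o~\cite{Rado}. Let $A_\rho$ be the set of points with $|\ind_L|\ge2$ that have no other point of their $\pi$-fibre within distance $\rho$. Let $p\in A_\rho$ and $j=|\ind_L(p)|$. On a disc around $p$ of diameter less than $\rho$ we can write $\pi-\pi(p)=u^j$, for a continuous complex function $u$ of local degree $\pm1$. The image of $u$ is a neighbourhood of $0$. So every value near $\pi(p)$, other than $\pi(p)$, is taken at least $j$ times in the disc. Hence $p$ is isolated in $A_\rho$, and $A_\rho$ is countable.
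\end{proof}

\begin{ex}\label{ex_mass}
Let $n+1\le m\le2n-1$, so that $m\ge3$ and $k\ge2$. We construct a topological $m$-sphere in $\he^n$ with finite measure and infinite mass. On bounded sets $\s^{m+1}\le C\HE^m$, since a Euclidean ball of radius $r\le1$ is covered by $C/r$ Heisenberg balls of radius $r$. So finite Euclidean area implies finite measure.

Let $\Sigma\subset\R^{m+2}\subset\R^{2n+1}$ be a round $m$-sphere. Identify a tubular neighbourhood of $\Sigma$ in $\R^{m+2}$ with the product of $\Sigma$ and a disc in $\mathbb C$. By the Oxtoby--Ulam theorem~\cite{OU}, any two nonatomic probability measures on $\Sigma$ with full support differ by a homeomorphism. Given $j\ge2$, apply this to the normalized area and to a measure concentrated mostly on an equatorial $(m-2)$-sphere. We get $A\subset\Sigma$ with
\[
(\Sigma,A)\cong(S^m,S^{m-2}),\qquad\HE^m(\Sigma\setminus A)\le\HE^m(\Sigma)/j.
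\]
Let $u:\Sigma\setminus A\to S^1$ be a smooth homotopy equivalence. By a partition of unity, choose a small smooth function $\ve>0$ on $\Sigma\setminus A$ with $\ve\le\operatorname{dist}_{\mathrm{Eu}}(\cdot,A)^2$ and $|\nabla\ve|+\ve|\nabla u|\le1$. Set
\[
\Sigma^j\coloneqq A\cup\{(w,\ve(w)\zeta):w\in\Sigma\setminus A,\ \zeta^j=u(w)\}.
\]
This set is homeomorphic to the $j$-fold cyclic cover of $S^m$ branched along $S^{m-2}$, which is a sphere. It is smooth outside $A$, and $\HE^m(\Sigma^j)\le C\HE^m(\Sigma)$ with $C$ independent of $j$.

At a point of $A$, the set $\Sigma^j$ is tangent to $\Sigma$ and its projection to $\Sigma$ has local degree $j$. Its index with any plane transversal to $\Sigma$ at that point is therefore $\pm j$. Since $m>n$, the sphere $\Sigma$ is not horizontal, so it has a nonempty open part $\Sigma_0$ that is $C^1_\he$-regular. By~\eqref{eq_index}, $\Theta=j$ almost everywhere on $A\cap\Sigma_0$. Hence the mass of $\Sigma^j$ carried by $A$ tends to infinity with $j$.

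Now take such spheres in disjoint balls of geometrically decreasing radii that converge to a point, each with mass at least $1$ on its branch set. Join consecutive spheres by disjoint smooth tubes attached at smooth points, with summable areas and diameters tending to zero. Add the limit point. The infinite connected sum is homeomorphic to $\R^m$, so the result is a topological sphere. It has finite measure and infinite mass.
\end{ex}

\section{Proof of Stokes' Theorem}\label{sec_stokes}

Let $(E,F,\sigma)$ be a topological $m$-chain in $O$. We say that it has \emph{locally finite mass} if $E$ has locally finite measure in $O$, in the sense of the introduction, and $\Theta\A^m\res E^*$ is locally finite in $O$. Here $E^*$, $\Theta$ and $t$ are those of $\sigma$ in $O\setminus F$. We then define $\int_\sigma\omega$ as in~\eqref{eq_integral}.

\begin{teo}\label{thm_chains}
Let $1\le m\le2n+1$. If a topological $m$-chain $(E,F,\sigma)$ in $O$ and its boundary have locally finite mass, then integration over each of them is well defined on Rumin forms, and
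\[
\int_\sigma d_c\omega=\int_{\pp\sigma}\omega\qquad\text{for every }\omega\in\D_\he^{m-1}(O).
\]
\end{teo}
\begin{proof}
Let $\alpha\coloneqq\Theta\,\xi\,\A^m\res E^*$. This is a $k$-form with measure coefficients, and $\int_\sigma\omega=\int\omega\wedge\alpha$ by~\eqref{eq_dual}. Let $\beta$ be the $(k+1)$-form obtained in the same way from $\pp\sigma$. The group $G$ is the one attached to $m$. For $\phi\in C_c^\infty(G)$, the forms
\[
\alpha_\phi\coloneqq\int\phi(g)\,\tau_g^*\alpha\,dg,\qquad\beta_\phi\coloneqq\int\phi(g)\,\tau_g^*\beta\,dg
\]
are smooth on $O_\phi\coloneqq\{q:(\spt\phi)\,q\subset O\}$. They converge weakly to $\alpha$ and $\beta$ along an approximate identity.

The assumption on the boundary gives $\A^m(F)=0$. By Lemma~\ref{lem_count}, almost every translate of a Lipschitz map $\gamma:P\to O_\phi$ misses $F$. Apply~\eqref{eq_kin} with $\psi(s,p)=\phi(p\gamma(s)^{-1})$, multiply by $j$ and sum over $j$. The sum converges absolutely because the mass is locally finite. Using~\eqref{eq_sum} and~\eqref{eq_aj}, we obtain
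\begin{equation}\label{eq_crofton}
\int\phi(g)\,\sigma(g\gamma)\,dg=\int_P\int_{E^*}\phi(p\gamma(s)^{-1})\,\Theta(p)\,\xi_p(d\gamma_s)\,d\A^m(p)\,ds=\int_\gamma\alpha_\phi.
\end{equation}

\emph{Step 1: the case $m\ne n+1$.} The same group is attached to $m$ and $m-1$, so~\eqref{eq_crofton} also holds for $\pp\sigma$ and $\beta$. Let $c\subset O_\phi$ be a translate of a cube spanned by $k+1$ commuting vectors of the first layer. Apply~\eqref{eq_crofton} to $c$ and to its faces. By~\eqref{eq_top},
\[
\int_c\beta_\phi=(-1)^m\int_{\pp c}\alpha_\phi=(-1)^m\int_cd\alpha_\phi.
\]
Shrinking $c$ to a point, we find that $\beta_\phi-(-1)^md\alpha_\phi$ vanishes if $m\le n$. If $m\ge n+2$, it is a section of $\mathcal I^{k+1}$ by~\ref{A1}. Let $\omega$ be an ordinary $(m-1)$-form in the first case and a section of $\mathcal J^{m-1}$ in the second, smooth and compactly supported in $O_\phi$. Then
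\[
\int\omega\wedge\beta_\phi=(-1)^m\int\omega\wedge d\alpha_\phi=\int d\omega\wedge\alpha_\phi.
\]
In the limit we get $\int_{\pp\sigma}\omega=\int_\sigma d\omega$.

\emph{Step 2: in dimension $m\le n$, integration annihilates $\mathcal I^m$.} Let $S$ be a $C^1$ submanifold of dimension $m$ whose tangent plane at some point is not horizontal. Locally, a Heisenberg ball of radius $r$ lies in a Euclidean ball of radius $Cr$, and within distance $Cr^2$ of the horizontal hyperplane through its centre. Near the given point, it therefore meets $S$ in area at most $Cr^{m+1}$. Since $\s^{m+1}(E)=0$, the set $E\cap S$ has zero area there. It follows that $\theta$ vanishes on almost every tangent plane of $E^*$.

Now apply Step~1 in $O\setminus F$, where there is no boundary, to the forms $\theta\wedge\lambda$. This gives $\int_\sigma d\theta\wedge\lambda=0$ for all test forms $\lambda$ in $O\setminus F$. So $d\theta$ also vanishes on almost every tangent plane. Integration over chains of dimension at most $n$ is thus well defined on Rumin forms, and the theorem is proved for $m\ne n+1$.

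\emph{Step 3: the boundary term when $m=n+1$.} Now $k=n$ and $G=\he^n$, while $\beta$ comes from the Euclidean theory. By Step~2, $\beta$ takes values in $\mathcal J^{n+1}$, and so does $\beta_\phi$. Let $c$ be a smooth map from an $(n+1)$-dimensional box to $O_\phi$ whose restriction to each face is horizontal. We claim that
\begin{equation}\label{eq_mixed}
\int\phi(g)\,\pp\sigma(gc)\,dg=\int_c\beta_\phi,
\end{equation}
where $gc$ is the Heisenberg translate.

Let $\Omega$ be the open set of all $g$ with $gc\subset O$, and $\Omega'\subset\Omega$ the open set where $g\,\pp c$ misses $F$. The faces are Lipschitz and $\s^{n+2}(F)=0$, so $|\Omega\setminus\Omega'|=0$ by Lemma~\ref{lem_count}. Suppose first that $\spt\phi\subset\Omega'$. For $g\in\spt\phi$, uniformly small Euclidean translations of $gc$ do not change $\pp\sigma(gc)$. The Euclidean version of~\eqref{eq_crofton} then gives $\pp\sigma(gc)=\int_{gc}\beta^\ve$, where $\beta^\ve$ is a Euclidean mollification of $\beta$ and $\ve$ is small. Integrating against $\phi$ and letting $\ve\to0$ yields~\eqref{eq_mixed}.

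To treat every $\phi\in C_c^\infty(\Omega)$, it suffices to show that the Radon measure $\phi\mapsto\int_c\beta_\phi$ on $\Omega$ is absolutely continuous. Write $\beta=\Theta'\xi'\,\HE^n\res F^*$ and $\Psi(p,s)\coloneqq p\,c(s)^{-1}$. The measure in question is the image under $\Psi$ of
\[
\Theta'(p)\,\xi'_p\big(d\tau_{\Psi(p,s)}\circ dc_s\big)\,d\HE^n(p)\,ds,
\]
where the differentials are the ordinary ones. Up to a null set, $F^*$ is a countable disjoint union of Borel subsets of $n$-dimensional $C^1$ submanifolds $S_i$. The density above is nonzero only where the image of $d\tau_{\Psi(p,s)}\circ dc_s$ is a complement of $T_pS_i$. At these points, the restriction of $\Psi$ to the product of $S_i$ and the open box is a local diffeomorphism. This proves absolute continuity, and~\eqref{eq_mixed} follows.

\emph{Step 4: conclusion when $m=n+1$.} For $c$ as in Step~3, combine~\eqref{eq_mixed} with~\eqref{eq_top} and with~\eqref{eq_crofton} for the faces. As the faces are horizontal,
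\[
\int_c\beta_\phi=(-1)^m\int_{\pp c}\alpha_\phi=(-1)^m\int_{\pp c}\widetilde{\alpha_\phi}=(-1)^m\int_cD\alpha_\phi.
\]
The form $\zeta\coloneqq\beta_\phi-(-1)^mD\alpha_\phi$ is a section of $\mathcal J^{n+1}$. Write $\zeta=\theta\wedge\zeta'$.

Let $L=(v_1,\dots,v_n)$ be an injective frame with $qL(P)\subset O_\phi$. Complete it to a symplectic basis by $w_1,\dots,w_n$, and let $\gamma_\ve$ be given by~\eqref{eq_variation}. For small $\ve_0$, the map $c(s,\ve)=\gamma_\ve(s)$ on $P\times[0,\ve_0]$ takes values in $O_\phi$ and has horizontal faces. Hence $\int_c\zeta=0$. Differentiating at $\ve_0=0$ gives
\[
\int_Pu(s)\,\zeta'_{qL(s)}(v_1,\dots,v_n)\,ds=0\qquad\text{for every }u\in C_c^\infty(\operatorname{int}P).
\]
So $\zeta'$ vanishes on all frames, at every point of $O_\phi$. By~\ref{A1} and~\ref{A2}, $\zeta=0$.

Finally, let $\omega$ be a smooth $n$-form with compact support in $O_\phi$. Both $D\omega$ and $\beta_\phi$ are multiples of $\theta$, so
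\[
\int D\omega\wedge\alpha_\phi=\int d\tilde\omega\wedge\widetilde{\alpha_\phi}=(-1)^m\int\tilde\omega\wedge D\alpha_\phi=\int\omega\wedge\beta_\phi.
\]
Along an approximate identity this becomes $\int_\sigma D\omega=\int_{\pp\sigma}\omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}]
Theorem~\ref{thm_main} is Theorem~\ref{thm_chains} for the chain $(M,\pp M,\sigma_M)$. Part (a) of the corollary then follows from Proposition~\ref{pro_mult}.

For (b) and (c), the set $F\coloneqq\overline S\setminus S$ is closed, because $S$ is locally closed. The orientation of $S$ defines a chain $(\overline S,F,\sigma)$, which has locally finite mass by Proposition~\ref{pro_mult}(a). In case (b), $F$ is an $(m-1)$-manifold. So $\pp\sigma\in H_{m-1}^{BM}(F;\Z)$ is an integer multiple $\kappa_\Gamma$ of the fundamental class on each orientable component $\Gamma$, and it is zero on the other components. Its multiplicity $|\kappa_\Gamma|$ is locally bounded on the closed set $F$, and Theorem~\ref{thm_chains} applies.

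In case (c), $H_{m-1}^{BM}(F;\Z)=0$ because $\dim F\le m-2$. By the exact homology sequence, $\sigma$ is the restriction of a class $\sigma'\in H_m^{BM}(\overline S;\Z)$. Since $F$ is negligible, $\sigma'$ and $\sigma$ have the same mass and the same integrals. Theorem~\ref{thm_chains} for $(\overline S,\emptyset,\sigma')$ concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMW} G.~Basso, D.~Marti and S.~Wenger, \emph{Geometric and analytic structures on metric spaces homeomorphic to a manifold}, arXiv:2303.13490.

\bibitem{Bredon} G.~E.~Bredon, \emph{Sheaf theory}, 2nd ed., Springer, 1997.

\bibitem{CM} F.~Corni and V.~Magnani, \emph{Area formula for regular submanifolds of low codimension in Heisenberg groups}, Adv. Calc. Var. 16 (2023), 665--688.

\bibitem{DJNV} M.~Di Marco, A.~Julia, S.~Nicolussi Golo and D.~Vittone, \emph{Submanifolds with boundary and Stokes' Theorem in Heisenberg groups}, arXiv:2403.18675.

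\bibitem{FedMA} H.~Federer, \emph{Measure and area}, Bull. Amer. Math. Soc. 58 (1952), 306--378.

\bibitem{FedCA} H.~Federer, \emph{Currents and area}, Trans. Amer. Math. Soc. 98 (1961), 204--233.

\bibitem{Federer} H.~Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FP} B.~Franchi and P.~Pansu, \emph{Currents in Heisenberg groups}, arXiv:2511.18895.

\bibitem{FS} B.~Franchi and R.~Serapioni, \emph{Intrinsic Lipschitz graphs within Carnot groups}, J. Geom. Anal. 26 (2016), 1946--1994.

\bibitem{FSSC01} B.~Franchi, R.~Serapioni and F.~Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

\bibitem{FSSC07} B.~Franchi, R.~Serapioni and F.~Serra Cassano, \emph{Regular submanifolds, graphs and area formula in Heisenberg groups}, Adv. Math. 211 (2007), 152--203.

\bibitem{FTT} B.~Franchi, N.~Tchou and M.~C.~Tesi, \emph{Div-curl type theorem, $H$-convergence and Stokes formula in the Heisenberg group}, Commun. Contemp. Math. 8 (2006), 67--99.

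\bibitem{Gromov} M.~Gromov, \emph{Carnot--Carath\'eodory spaces seen from within}, in: Sub-Riemannian geometry, Progr. Math. 144, Birkh\"auser, 1996, 79--323.

\bibitem{MT} V.~Magnani and F.~Tripaldi, \emph{Stokes' theorem on positively graded groups}, arXiv:2605.23594.

\bibitem{Marti} D.~Marti, \emph{The metric fundamental class of non-orientable manifolds and manifolds with boundary}, arXiv:2602.23322.

\bibitem{MSSC} P.~Mattila, R.~Serapioni and F.~Serra Cassano, \emph{Characterizations of intrinsic rectifiability in Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 687--723.

\bibitem{OU} J.~C.~Oxtoby and S.~M.~Ulam, \emph{Measure-preserving homeomorphisms and metrical transitivity}, Ann. of Math. 42 (1941), 874--920.

\bibitem{Pansu} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. 129 (1989), 1--60.

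\bibitem{Rado} T.~Rad\'o, \emph{Length and area}, Amer. Math. Soc. Colloq. Publ. 30, 1948.

\bibitem{Rumin} M.~Rumin, \emph{Formes diff\'erentielles sur les vari\'et\'es de contact}, J. Differential Geom. 39 (1994), 281--330.

\bibitem{Vittone} D.~Vittone, \emph{Lipschitz graphs and currents in Heisenberg groups}, Forum Math. Sigma 10 (2022), Paper No.~e6.

\bibitem{WY} S.~Wenger and R.~Young, \emph{Lipschitz extensions into jet space Carnot groups}, Math. Res. Lett. 17 (2010), 1137--1149.

\bibitem{White89} B.~White, \emph{A new proof of the compactness theorem for integral currents}, Comment. Math. Helv. 64 (1989), 207--220.

\bibitem{White99} B.~White, \emph{The deformation theorem for flat chains}, Acta Math. 183 (1999), 255--271.

\end{thebibliography}

\end{document}
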